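\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\ga}{\mathfrak a}
\newcommand{\ha}{\widehat{\mathfrak a}}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gN}{\mathfrak N}
\newcommand{\G}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bW}{\mathbf W}
\newcommand{\h}{\widehat}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tR}{\widetilde R}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm o}
\newcommand{\rt}[2]{\,{}_{#1}\!\otimes_{#2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{A direct construction of measured quantum transformation groupoids}
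\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Enock and Timmermann which turns the crossed product of a braided-commutative Yetter-Drinfel'd algebra into a measured quantum groupoid, whose dual is obtained by exchanging the two actions. After conjugation by the standard implementation, the coproduct, the Haar weight and the pseudo-multiplicative unitary are amplifications of those of the quantum group. The compatibility between the two actions comes from Fubini's theorem on an iterated crossed product. We also find the exact condition on the weight for each of the two structures, which corrects one equivalence in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Measured quantum groupoids}
The locally compact quantum groups of Kustermans and Vaes (\cite{KV1}, \cite{KV2}) have a groupoid counterpart, due to Lesieur (\cite{L}), for which we use Enock's axioms (\cite{E}). A measured quantum groupoid is a von Neumann algebra with a coproduct relative to a basis $N$, two invariant operator-valued weights, and a weight on $N$ whose two lifts have commuting modular groups.

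\subsection{Measured quantum transformation groupoids}
After algebraic work by Lu (\cite{Lu}) and by Brzezi\'nski and Militaru (\cite{BM}), Enock and Timmermann (\cite{ET}) found the quantum analog of a transformation groupoid. We prove their main result (\cite{ET}, 4.4, 4.6, 5.4, 5.9, 6.3, 6.5--6.7) in the following form. The notation is recalled in chapter \ref{pre}.

\begin{theorem}\label{main}
Let $\G$ be a locally compact quantum group, $(N,\ga,\ha)$ a braided-commutative $\G$-Yetter-Drinfel'd algebra, and $\nu$ a normal semi-finite faithful weight on $N$, with Radon-Nikodym derivatives $D_t$ and $\h D_t$ for the two actions.
\begin{enumerate}
\item $\G\ltimes_\ga N$ is a Hopf bimodule over $N$, with a co-inverse and with left- and right-invariant operator-valued weights. Call this structure $\gG(N,\ga,\ha,\nu)$.
\item Its dual is isomorphic to $\gG(N,\ha,\ga,\nu)$.
\item Let $\gamma$ be the one-parameter group of automorphisms of $N$ defined in \ref{gamma}, and $u_{t,s}=(D\nu\circ\gamma_{-t}:D\nu)_s$. The conditions on each line below, required for all $s,t\in\mathbb R$, are equivalent, where MQG stands for measured quantum groupoid:
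\begin{align*}
&\gG(N,\ga,\ha,\nu)\text{ is an MQG}, && (\tau_t\Ad\delta^{it}\otimes\gamma_t)(D_s)=D_s, && u_{t,s}\in N^\ga;\\
&\gG(N,\ha,\ga,\nu)\text{ is an MQG}, && (\h\tau_t\Ad\h\delta^{it}\otimes\gamma_{-t})(\h D_s)=\h D_s, && u_{t,s}\in N^{\ha}.
\end{align*}
\item Both lines hold if $\nu$ is invariant under $\ga$, under $\ha$, or under $\gamma$. They also hold for the relatively invariant weights of \ref{inv}.
\end{enumerate}
\end{theorem}

\subsection{Two corrections}
In (\cite{ET}, 6.5 and 6.6), the two lines of (iii) are said to be equivalent for every $\nu$. We do not prove this, because it is false: chapter \ref{example} contains a counterexample. The assertion is deduced there from general properties of measured quantum groupoids, quoted in (\cite{ET}, 5.3), which do not follow from the commutation of the two modular groups alone. One of these properties is $\nu\circ\gamma_t=\nu$. If it is added to the axioms, the equivalence is restored by (iv).

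The second correction is a sign. The condition printed in \cite{ET} has $\Ad\delta^{-it}$, whereas the computation made there, like ours, gives $\Ad\delta^{it}$.

\subsection{The proof, and earlier work}
The proof in \cite{ET} passes through the Drinfel'd double and a chapter on invariant weights. It uses three trivializations of relative tensor products, and the structure theory of measured quantum groupoids, including the uniqueness of Haar weights. We use none of these, and no result of \cite{ET} enters the proof of \ref{main}. Two observations replace them.

First, we conjugate each crossed product by the standard implementation of its own action. The coproduct becomes $\h\Gamma\otimes\id$, the left Haar weight $\h\varphi\otimes\id$, and the pseudo-multiplicative unitary $\h W\otimes1$. Co-associativity, invariance and duality are then inherited from $\h\G$.

Second, crossing $N$ by $\G$ and then by $\h\G$ gives the same algebra as crossing in the other order and, by Fubini's theorem, the same weight. Comparing the modular objects of this weight in the two descriptions gives all the relations that we need between the two actions.

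The objects $\beta$, $\tG$, $\tR$, $\ttau$, $\gamma$ below are those of \cite{ET}. Our \ref{W} is their 6.2 in other coordinates. Versions of the formulas for $\sigma^\Phi$ and $\ttau$ in \eqref{flows} are their 5.6 and 5.5, and our proof of (ii)$\Leftrightarrow$(iii) in \ref{criterion} is theirs. Relation \ref{key}(iii) goes back to De Commer (\cite{DC}, 6.5) and to (\cite{ET}, 3.8). It can also be obtained from the Drinfel'd double (see \cite{DCK}) and Krajczok's recent theorem that standard implementations respect morphisms of quantum groups (\cite{Kr}). An algebraic theory for compact quantum groups is developed in \cite{Ta}.

The article is organized as follows. Chapter \ref{pre} lists the results that we quote. Chapter \ref{iter} treats the iterated crossed product. Chapter \ref{hopf} proves \ref{main}(i), chapter \ref{mqg} the first line of (iii), and chapter \ref{duality} the rest. Chapter \ref{example} gives the counterexample.

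\section{Preliminaries}\label{pre}

Weights are normal, semi-finite and faithful. Cores of GNS maps refer to the $\sigma$-strong$^*$ and norm topologies. Every statement about $\G$ will also be used for $\h\G$.

\subsection{Locally compact quantum groups (\cite{KV1}, \cite{KV2})}\label{lcqg}
Let $\G=(M,\Gamma,\varphi,\psi)$, with $\psi=\varphi\circ R$, scaling group $\tau$ and modulus $\delta$. Let $H,\Lambda,J,\Delta$ be the modular data of $\varphi$. A hat refers to $\h\G$, and $\Sigma$ is the flip of the first two legs of a tensor product. The fundamental unitary $W\in M\otimes\h M$ satisfies $\h W=\Sigma W^*\Sigma$ and
\[\Gamma(m)=W^*(1\otimes m)W,\quad(\id\otimes\h\Gamma)(W)=W_{13}W_{12},\quad(\h J\otimes J)W(\h J\otimes J)=W^*.\]
On $M$, we have $R=\h J(\cdot)^*\h J$ and $\tau_t=\Ad\h\Delta^{it}$. Moreover $M\cap\h M=\mathbb C$, and only scalars satisfy $\Gamma(m)=1\otimes m$. For $m,e\in\gN_\varphi$ and $\xi\in H$,
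\begin{gather}
(\tau_t\otimes\sigma_t^{\h\varphi})(W)=(\delta^{-it}\otimes1)W,\label{sW}\\
\Gamma(m)(\xi\otimes J\Lambda(e))=(1\otimes JeJ)W^*(\xi\otimes\Lambda(m)),\label{defW}\\
\h\Lambda\big((\omega_{\xi,J\Lambda(e)}\otimes\id)(W)\big)=Je^*J\xi,\label{Fourier}
\end{gather}
and the slices in \eqref{Fourier} span a core for $\h\Lambda$. For positive $X$ in $M\otimes B(L)$, with $L$ any Hilbert space, $(\id\otimes\varphi\otimes\id)(\Gamma\otimes\id)(X)=1\otimes(\varphi\otimes\id)(X)$ (\cite{KV2}, 3.1).

Let $\kappa_t=\tau_t\circ\Ad\delta^{it}$, an automorphism of $\G$. The unitary $Q_t=\h\delta^{it}\Delta^{it}$ implements $\h\kappa_t$ on $\h M$ and $\kappa_{-t}$ on $M$. The last assertion is Radford's formula $\Ad\h\delta^{it}|_M=\tau_{-t}\sigma^\psi_{-t}$. Indeed, both sides, applied to the first leg of $W$, give $(1\otimes\h\delta^{-it})W$; for the right side, apply $R\otimes\h R$ to the dual of \eqref{sW}.

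\subsection{Actions (\cite{V}, \cite{Y}, \cite{BV}, Appendix)}\label{actions}
Let $\ga:N\to M\otimes N$ be a left action, with fixed points $N^\ga$. Its slices $(\omega\otimes\id)\ga(x)$ generate $N$. We represent $N$ standardly on $K$, with conjugation $J_N$, and write $x^\op=J_Nx^*J_N$.

The crossed product $\G\ltimes_\ga N$ is generated by $\ga(N)$ and $\h M\otimes1$. The dual action $\tilde\ga$ sends $y\otimes1$ to $\h\Gamma^\op(y)\otimes1$, and its fixed point algebra is $\ga(N)$. The operator-valued weight $T=(\h\varphi\otimes\id)\tilde\ga$ is semi-finite. The dual weight $\tilde\nu=\nu\circ\ga^{-1}\circ T$ has the GNS map
\[(y\otimes1)\ga(x)\mapsto\h\Lambda(y)\otimes\Lambda_\nu(x)\qquad(y\in\gN_{\h\varphi},\ x\in\gN_\nu),\]
and these elements span a core. The standard implementation $U=U^\ga=J_{\tilde\nu}(\h J\otimes J_N)$ belongs to $M\otimes B(K)$, does not depend on $\nu$, and satisfies
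\begin{equation}\label{U}
\ga(x)=U(1\otimes x)U^*,\quad(\Gamma\otimes\id)(U)=U_{23}U_{13},\quad(\h J\otimes J_N)U(\h J\otimes J_N)=U^*.
\end{equation}
The second relation also reads $U_{23}^*W_{12}U_{23}=W_{12}U_{13}^*$. We deduce that
\begin{equation}\label{right}
J_{\tilde\nu}\ga(x)J_{\tilde\nu}=1\otimes J_NxJ_N,\qquad J_{\tilde\nu}(y\otimes1)J_{\tilde\nu}=U(\h Jy\h J\otimes1)U^*.
\end{equation}

The Radon-Nikodym derivative $D_t=D_t^\ga(\nu)$ is defined by $\Delta_{\tilde\nu}^{it}=D_t(\h\Delta^{it}\otimes\Delta_\nu^{it})$. It belongs to $M\otimes N$ and satisfies the cocycle identity $(\Gamma\otimes\id)(D_t)=(\id\otimes\ga)(D_t)(1\otimes D_t)$. If $\mu$ is another weight and $v_t=(D\mu:D\nu)_t$, the definition gives
\begin{gather}
\ga\circ\sigma_t^\nu=\Ad D_t\circ(\tau_t\otimes\sigma_t^\nu)\ga,\qquad D_{s+t}=D_t\,(\tau_t\otimes\sigma_t^\nu)(D_s),\label{D1}\\
D_t^\ga(\mu)=\ga(v_t)D_t^\ga(\nu)(1\otimes v_t^*).\label{D2}
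\end{gather}
From \eqref{sW} and the cocycle identity, we get
\begin{equation}\label{D3}
(\tau_t\otimes\sigma_t^{\tilde\nu})(W_{12})=(D_t)_{23}\,\delta_1^{-it}W_{12}(D_t^*)_{23}=\delta_1^{-it}W_{12}\,(\id\otimes\ga)(D_t).
\end{equation}

If $\nu$ is $k$-invariant, that is, $(\id\otimes\nu)\ga(x)=\nu(x)k$ on $N^+$, then $D_t=k^{-it}\otimes1$. If $(\psi\otimes\id)\ga$ is semi-finite, its composition with any weight on $N^\ga$ is $\delta^{-1}$-invariant (\cite{V}, 2.5).

Finally, $U$ and $D_t$ are canonical, and do not change when $\varphi$ is rescaled. Let $\kappa$ and $\rho$ be automorphisms of $\G$ and $N$ with $\ga\rho=(\kappa\otimes\rho)\ga$, and let $g$ be the standard implementation of $\rho$. By transport of structure,
\begin{equation}\label{nat}
(\kappa\otimes\Ad g)(U)=U,\qquad(\kappa\otimes\rho)(D_t^\ga(\nu))=D_t^\ga(\nu\circ\rho^{-1}).
\end{equation}

\subsection{Yetter-Drinfel'd algebras (\cite{NV}, \cite{ET})}
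Let $Z=\Sigma W_{12}=\h W_{12}^*\Sigma$. Actions $\ga$ of $\G$ and $\ha$ of $\h\G$ make $N$ a \emph{Yetter-Drinfel'd algebra} if
\[(\id\otimes\ga)\ha=\Ad Z\circ(\id\otimes\ha)\ga.\]
It is \emph{braided-commutative} if $(R\otimes\cdot^\op)\ga(N)$ and $(\h R\otimes\cdot^\op)\ha(N)$ commute. Both conditions are symmetric in $(\G,\ga)$ and $(\h\G,\ha)$. We write $\h U=U^{\ha}$ and $\h D_t=D_t^{\ha}(\nu)$.

\subsection{Measured quantum groupoids (\cite{L}, \cite{E})}\label{defmqg}
A \emph{Hopf bimodule} $(N,A,\alpha,\beta,\tG)$ consists of a faithful representation $\alpha$ and a faithful anti-representation $\beta$ of $N$ in $A\subset B(\cH)$, with commuting ranges, and of an injective co-associative homomorphism $\tG$ from $A$ to the fiber product $A*A=(A'\otimes_NA')'$, which acts on $\cH\rt\beta\alpha\cH$. One requires $\tG(\alpha(x))=\alpha(x)\otimes_N1$ and $\tG(\beta(x))=1\otimes_N\beta(x)$. A \emph{co-inverse} is an involutive anti-automorphism $\tR$ with $\tR\alpha=\beta$ and $\tG\tR=\varsigma(\tR*\tR)\tG$, where $\varsigma$ is the flip.

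For a vector $\xi$ which is bounded for $\beta$, let $r_\xi:K\to\cH$ be given by $r_\xi J_N\Lambda_\nu(q)=\beta(q^*)\xi$; then $\nu(r_\xi^*r_\xi)=\|\xi\|^2$. Let $T$ be a normal semi-finite faithful operator-valued weight from $A$ to $\alpha(N)$, and $\Phi=\nu\circ\alpha^{-1}\circ T$. Then $T$ is \emph{left-invariant} if
\[\Phi\big((\omega_\xi*\id)\tG(X)\big)=(T(X)\xi|\xi)\]
for all such $\xi$ and all $X\in\mathfrak M_T^+$. In that case $T'=\tR T\tR$ is right-invariant. These data form a \emph{measured quantum groupoid} if the modular groups of $\Phi$ and $\Psi=\nu\circ\beta^{-1}\circ T'=\Phi\circ\tR$ commute. The \emph{scaling group} is characterized by $\tG\sigma_t^\Phi=(\ttau_t*\sigma_t^\Phi)\tG$.

Take $\cH=H_\Phi$ and $\h\beta(x)=J_\Phi\alpha(x^*)J_\Phi$. Whether or not the modular groups commute, there is a \emph{pseudo-multiplicative unitary} $\bW:\cH\rt\beta\alpha\cH\to\cH\rt\alpha{\h\beta}\cH$. It satisfies
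\begin{equation}\label{pmu}
(1\otimes_NJ_\Phi EJ_\Phi)\bW^*(\xi\otimes_{\nu^\op}\Lambda_\Phi(X))=\tG(X)(\xi\otimes_\nu J_\Phi\Lambda_\Phi(E))
\end{equation}
for $E,X\in\gN_T\cap\gN_\Phi$. The \emph{dual} is defined by the following data.
\begin{itemize}
\item Its algebra is the weakly closed span of the slices $(\omega_{\xi,\eta}*\id)(\bW)$, with $\xi$ bounded for $\beta$ and $\eta$ bounded for $\alpha$. The basis is embedded by $\alpha$ and $\h\beta$.
\item Its coproduct is $X\mapsto\varsigma(\bW(X\otimes_N1)\bW^*)$, and its co-inverse is $J_\Phi(\cdot)^*J_\Phi$.
\item The GNS map of its left weight is the closure of $(\omega*\id)(\bW)\mapsto v_\omega$. Here $\omega$ runs through the linear combinations of the $\omega_{\xi,\eta}$ for which there is $v_\omega\in\cH$ with $\omega(X^*)=(v_\omega|\Lambda_\Phi(X))$ on $\gN_\Phi$.
\end{itemize}
This weight and the co-inverse determine the two operator-valued weights of the dual.

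\section{The iterated crossed product of a Yetter-Drinfel'd algebra}\label{iter}

In this chapter, we extend $\ha$ to an action $\theta$ on $\G\ltimes_\ga N$, and we compute its standard implementation and its Radon-Nikodym derivative. Braided-commutativity is not needed.

\subsection{The action $\theta$}
On $\G\ltimes_\ga N\subset B(H)\otimes N$, let $\theta=\Ad Z\circ(\id\otimes\ha)$. Then
\[\theta(\ga(x))=(\id\otimes\ga)\ha(x),\qquad\theta(y\otimes1)=\h\Gamma(y)\otimes1,\]
so $\theta$ is an action of $\h\G$. Symmetrically, $\h\theta=\Ad Z^*\circ(\id\otimes\ga)$ is an action of $\G$ on $\h\G\ltimes_{\ha}N$.

\begin{theorem}\label{key}
For any Yetter-Drinfel'd algebra and any weight $\nu$:
\begin{enumerate}
\item $U^\theta=\h W_{12}^*\h U_{13}$;
\item $D_t^\theta(\tilde\nu)=(\id\otimes\ga)(\h D_t)$;
\item $U_{23}^*U^\theta U_{23}=\h U_{13}\h W_{12}^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
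The algebra $P=\h\G\ltimes_\theta(\G\ltimes_\ga N)$ is generated by the elements
\[[m]=m\otimes1\otimes1,\qquad[y]=\h\Gamma(y)\otimes1,\qquad[x]=(\id\otimes\ga)\ha(x),\]
where $m\in M$, $y\in\h M$, $x\in N$. They are the images under $\Ad Z$ of the generators $\Gamma(m)\otimes1$, $y\otimes1\otimes1$, $(\id\otimes\ha)\ga(x)$ of $\G\ltimes_{\h\theta}(\h\G\ltimes_{\ha}N)$. So $P$ is an iterated crossed product in two ways.

Accordingly, $P$ carries two dual actions. The first, $\gb$, is $\Gamma^\op$ on $[M]$ and is trivial on $[\h M]$ and $[N]$. The second, $\h\gb$, is $\h\Gamma^\op$ on $[\h M]$ and is trivial on $[M]$ and $[N]$. On generators, we see that they commute, and that each restricts, on the fixed points of the other, to the dual action of the inner crossed product. The two iterated dual weights are therefore obtained by composing $(\varphi\otimes\id)\gb$ and $(\h\varphi\otimes\id)\h\gb$, in the two possible orders, and then applying $\nu$. Write $\varphi=\sum\omega_i$ and $\h\varphi=\sum\h\omega_j$, with normal positive functionals. Both compositions equal
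\[\sum_{i,j}(\omega_i\otimes\h\omega_j\otimes\id)(\id\otimes\h\gb)\gb.\]
So we have a single weight $\Omega$, with two GNS maps. For square-integrable $m,y,x$, they satisfy
\[\Lambda_1([m][y][x])=\Lambda(m)\otimes\h\Lambda(y)\otimes\Lambda_\nu(x),\qquad\Lambda_2([y][m][x])=\h\Lambda(y)\otimes\Lambda(m)\otimes\Lambda_\nu(x).\]

Let us show that $\Lambda_1=Z\Lambda_2$. Choose a net $(e_j)$ in the Tomita algebra of $\h\varphi$ such that $e_j$ and $f_j=\sigma^{\h\varphi}_{i/2}(e_j)^*$ are bounded and tend to $1$ strongly$^*$ (\cite{St}, 2.16). As $\h\Lambda(e_j)=\h J\h\Lambda(f_j)$, formula \eqref{defW} gives
\begin{align*}
\Lambda_1([y][m][e_j][x])&=\h\Gamma(y)\big(\Lambda(m)\otimes\h\Lambda(e_j)\big)\otimes\Lambda_\nu(x)\\
&=(1\otimes\h Jf_j\h J)\h W^*\big(\Lambda(m)\otimes\h\Lambda(y)\big)\otimes\Lambda_\nu(x).
\end{align*}
Since $\Lambda_1$ is closed, $\Lambda_1([y][m][x])=Z\Lambda_2([y][m][x])$. So the unitary which carries $\Lambda_2$ to $\Lambda_1$ agrees with $Z$ on a total set.

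(i) Let $Y=\h W_{12}^*\h U_{13}$. We compute $J_\Omega[m]J_\Omega$ by \eqref{right}, in the two descriptions:
\[U^\theta(JmJ)_1U^{\theta*}=Z\,\h U_{23}(JmJ)_2\h U_{23}^*\,Z^*=Y(JmJ)_1Y^*.\]
Thus $Y^*U^\theta$ commutes with $M'\otimes1$, and its first leg lies in $\h M$. As $M\cap\h M=\mathbb C$, we get $U^\theta=Y(1\otimes c)$ for a unitary $c$. Both $U^\theta$ and $Y$ satisfy the second relation of \eqref{U}, and this forces $c=1$.

(ii) The isomorphism $\Ad Z\circ\h\theta=\id\otimes\ga$ maps $\h\G\ltimes_{\ha}N$ onto the fixed points of $\h\gb$. By the second description of $\Omega$, it carries the modular group of the dual weight of $\nu$ to $\sigma^\Omega$. Now compute $(\h\tau_t\otimes\sigma_t^\Omega)(\h W_{12})$ by \eqref{D3}, once for $\theta$ and once for $\ha$. We obtain
\[(\id\otimes\theta)(D_t^\theta(\tilde\nu))=(\id\otimes(\id\otimes\ga)\ha)(\h D_t)=(\id\otimes\theta\ga)(\h D_t).\]

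(iii) The third relation of \eqref{U}, for $\theta$, reads $Y^*=(J\otimes J_{\tilde\nu})Y(J\otimes J_{\tilde\nu})$. As $J_{\tilde\nu}=U(\h J\otimes J_N)$, the right side is $U_{23}\h W_{12}\h U_{13}^*U_{23}^*$.
\end{proof}

\section{The Hopf bimodule associated to a braided-commutative Yetter-Drinfel'd algebra}\label{hopf}

In this chapter, we place the two crossed products symmetrically on $\cH=H\otimes K$, and we read off the Hopf bimodule structure. From now on, $(N,\ga,\ha)$ is braided-commutative.

\subsection{The symmetric position}\label{sym}
For $x\in N$, $y\in\h M$ and $m\in M$, let
\begin{gather*}
\alpha(x)=1\otimes x,\qquad\beta(x)=\h U^*(1\otimes x^\op)\h U,\qquad\h\beta(x)=U^*(1\otimes x^\op)U,\\
\pi(y)=U^*(y\otimes1)U,\qquad\h\pi(m)=\h U^*(m\otimes1)\h U,\\
V=(\id\otimes\pi)(W)=W_{12}U_{13}^*,\qquad\h V=(\id\otimes\h\pi)(\h W)=\h W_{12}\h U_{13}^*.
\end{gather*}
By \eqref{U}, $\beta=(\h R\otimes\cdot^\op)\ha$ and $\h\beta=(R\otimes\cdot^\op)\ga$. So $\alpha$, $\beta$ and $\h\beta$ have commuting ranges. In particular,
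\begin{equation}\label{center}
N^\ga\text{ is contained in the center of }N.
\end{equation}
Indeed, if $x\in N^\ga$, then $\h\beta(x)=1\otimes x^\op$ commutes with $\beta(N)$, so $x$ commutes with the slices of $\ha$.

Let $A=U^*(\G\ltimes_\ga N)U$, which is generated by $\alpha(N)$ and $\pi(\h M)$. We transport $\tilde\ga$, $\theta$ and $T$ to $A$ without changing their names, and we call $\Phi$ the image of $\tilde\nu$. Then
\[\Lambda_\Phi(\pi(y)\alpha(x))=U^*(\h\Lambda(y)\otimes\Lambda_\nu(x)),\qquad J_\Phi=(\h J\otimes J_N)U=U^*(\h J\otimes J_N).\]
It follows that $J_\Phi\alpha(x^*)J_\Phi=\h\beta(x)$ and $J_\Phi\pi(y)J_\Phi=\h Jy\h J\otimes1$. Taking commutants, we get
\[A=(\h M\otimes B(K))\cap\h\beta(N)',\]
and hence $\beta(N)\subset A$. We define $\h A=\h U^*(\h\G\ltimes_{\ha}N)\h U$ and $\h\Phi$ symmetrically, and we write $I=J_{\h\Phi}=(J\otimes J_N)\h U$.

Let $\tG$ be the restriction of $\h\Gamma\otimes\id$ to $A$. Checking on $\alpha(N)$ and on $V$, we find that $\tilde\ga=\Ad\Sigma\circ\tG$. By left-invariance of $\h\varphi$, this gives $T(X)=1\otimes(\h\varphi\otimes\id)(X)$. Theorem \ref{key} and its dual now read
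\begin{equation}\label{theta}
U^\theta=\h V^*,\quad D_t^\theta(\Phi)=(\h D_t)_{13},\qquad U^{\h\theta}=V^*,\quad D_t^{\h\theta}(\h\Phi)=(D_t)_{13}.
\end{equation}
In particular, $\theta=\Ad\h U_{13}\circ\tG$.

\begin{proposition}\label{R}
The map $\tR(X)=IX^*I$ is an involutive anti-automorphism of $A$, and
\[\tR\alpha=\beta,\qquad\tR\pi=\pi\h R,\qquad\theta\tR=(\h R\otimes\tR)\tilde\ga.\]
In particular, $A^\theta=\beta(N)$ and $T'=\tR T\tR=(\h\psi\otimes\id)\theta$.
\end{proposition}

\begin{proof}
The first formula is the dual of $J_\Phi\alpha(x^*)J_\Phi=\h\beta(x)$. The third relation of \eqref{U}, for $\h\theta$, says that $(R\otimes\tR)(V)=V$. As $(R\otimes\h R)(W)=W$, this gives $\tR\pi=\pi\h R$, and so $\tR(A)=A$. The last formula holds on $\pi(\h M)$ because $\h\Gamma\h R=(\h R\otimes\h R)\h\Gamma^\op$. It holds on $\alpha(N)$ because $\h V\in\h M\otimes\h A$ commutes with $1\otimes\beta(N)$.
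\end{proof}

\subsection{Relative tensor products}\label{rel}
Let $\mathcal K$ be a right $N$-module with action $b$, and $L$ a Hilbert space. The canonical isomorphism $\mathcal K\otimes_NK=\mathcal K$ gives
\[\mathcal K\otimes_N(L\otimes K)=\mathcal K\otimes L,\qquad\xi\otimes_\nu(\eta\otimes J_N\Lambda_\nu(q))=b(q^*)\xi\otimes\eta.\]
This identification is associative. If $v$ is a map of right modules and $w$ is any operator, it turns $v\otimes_N(w\otimes1)$ into $v\otimes w$, and $1\otimes_N(1\otimes x^\op)$ into $b(x)\otimes1$.

Placing $L=H$ in the middle, we identify $\cH\rt\beta\alpha\cH$ with $H\otimes H\otimes K$. Then $X\otimes_N1=X_{13}$, the map $\zeta\mapsto\xi\otimes_\nu\zeta$ is $(r_\xi)_{13}$, and, for $p,q\in\gN_\nu$,
\begin{equation}\label{source}
\begin{aligned}
\xi\otimes_\nu(\eta_0\otimes J_N\Lambda_\nu(q))&=\Sigma(\eta_0\otimes\beta(q^*)\xi),\\
\h U^*(\xi_0\otimes\Lambda_\nu(p))\otimes_\nu\zeta&=\h U_{13}^*(\xi_0\otimes\alpha(p)\zeta).
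\end{aligned}
\end{equation}
We treat $\cH\rt{\h\beta}\alpha\cH$ in the same way. We identify the two flipped products with $H\otimes H\otimes K$ so that the relative flips become $\Sigma$. Thus, in $\cH\rt\alpha{\h\beta}\cH$,
\begin{equation}\label{target}
\begin{aligned}
(\eta_0\otimes J_N\Lambda_\nu(q))\otimes_{\nu^\op}\zeta&=\eta_0\otimes\h\beta(q^*)\zeta,\\
\xi\otimes_{\nu^\op}U^*(\zeta_0\otimes\Lambda_\nu(p))&=U_{23}^*\Sigma(\zeta_0\otimes\alpha(p)\xi).
\end{aligned}
\end{equation}

\begin{theorem}\label{thhopf}
$(N,A,\alpha,\beta,\tG)$ is a Hopf bimodule with co-inverse $\tR$. The operator-valued weight $T$ is left-invariant, and $T'$ is right-invariant.
\end{theorem}

\begin{proof}
Let $\mathcal I$ be the anti-unitary involution $\xi\otimes_\nu\eta\mapsto I\eta\otimes_\nu I\xi$. It exchanges $X\otimes_N1$ and $1\otimes_NIXI$, and $\varsigma(\tR*\tR)=\mathcal I(\cdot)^*\mathcal I$ on $A*A$. By \eqref{source},
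\[\mathcal I\,\h U_{13}^*\big(\xi_0\otimes\eta_0\otimes pJ_N\Lambda_\nu(q)\big)=\h U_{13}^*\big(J\eta_0\otimes J\xi_0\otimes qJ_N\Lambda_\nu(p)\big).\]
Hence $\mathcal I=\Sigma(J\otimes J\otimes J_N)\h U_{23}\h U_{13}=\Sigma(J\otimes J\otimes J_N)(\h\Gamma\otimes\id)(\h U)$. With $j=J_N(\cdot)^*J_N$ on $B(K)$, we have $\tR(X)=(\h R\otimes j)(\h UX\h U^*)$. Therefore
\[\mathcal I\,\tG(X)^*\mathcal I=\Sigma\,(\h R\otimes\h R\otimes j)(\h\Gamma\otimes\id)(\h UX\h U^*)\,\Sigma=\tG(\tR(X)).\]
Now $\tG(A)=\Sigma\tilde\ga(A)\Sigma$ commutes with $A'\otimes_N1$, and $\tG(\alpha(x))=\alpha(x)\otimes_N1$. Conjugating by $\mathcal I$, we see that $\tG(A)$ commutes with $1\otimes_NA'$, and that $\tG(\beta(x))=1\otimes_N\beta(x)$. So $\tG(A)\subset A*A$, and $\tR$ is a co-inverse.

For $\xi\in H$, let $w:H\to H\otimes H$ be the map $\eta\mapsto\h W^*(\xi\otimes\eta)$. The operators $w\otimes1_K$ intertwine $\id$ and $\tG$, and their ranges are total. By \ref{rel}, $\tG*\id$ and $\id*\tG$ are thus the restrictions of $\h\Gamma\otimes\id\otimes\id$ and $\id\otimes\h\Gamma\otimes\id$. So $\tG$ is co-associative.

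Finally, $(\omega_\xi*\id)\tG(X)=(r_\xi)_{13}^*\tG(X)(r_\xi)_{13}$. For $X\in\mathfrak M_T^+$, its image under $\h\varphi\otimes\id$ is $r_\xi^*T(X)r_\xi$, and $\nu(r_\xi^*T(X)r_\xi)=(T(X)\xi|\xi)$. So $T$ is left-invariant, and $T'$ is right-invariant.
\end{proof}

We denote these data by $\gG(N,\ga,\ha,\nu)$. Conjugating by $U$ gives exactly the structure defined in \cite{ET}.

\section{The measured quantum groupoid structure}\label{mqg}

In this chapter, we decide when the modular groups of $\Phi$ and $\Psi=\Phi\circ\tR$ commute. Everything is read on the unitary $V\in M\otimes A$, whose second leg generates $\pi(\h M)$.

\subsection{Three one-parameter groups}
In $M\otimes A$, we write $\delta^{it}$ for $\delta^{it}\otimes1$ and $X$ for $1\otimes X$. For $F\in M\otimes N$, let
\[F^\alpha=(\id\otimes\alpha)(F),\qquad F^\beta=(R\otimes\beta)(F)=(R\otimes\tR)(F^\alpha).\]
The map $F\mapsto F^\beta$ reverses products, and $\delta^{it}F^\beta\delta^{-it}=((\Ad\delta^{it}\otimes\id)F)^\beta$. From $V=W_{12}U_{13}^*$ and $(R\otimes\tR)(V)=V$, we get
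\begin{equation}\label{cov}
V^*\alpha(x)V=\ga(x)^\alpha,\qquad V\beta(x)V^*=\ga(x)^\beta.
\end{equation}
Let $\ttau_t=\Ad\Delta_{\h\Phi}^{it}$. Then
\begin{equation}\label{flows}
\begin{gathered}
(\tau_t\otimes\sigma_t^\Phi)(V)=\delta^{-it}VD_t^\alpha,\qquad(\tau_t\otimes\sigma_{-t}^\Psi)(V)=D_t^\beta V\delta^{it},\\
(\tau_t\otimes\ttau_t)(V)=D_t^\beta VD_t^\alpha.
\end{gathered}
\end{equation}
The first formula is \eqref{D3}, and the second is its image under $R\otimes\tR$. For the third, consider the dual weight of $\h\Phi$ for the action $\h\theta$. By \eqref{theta}, its modular unitaries are $D_t^\alpha(\h\Delta^{it}\otimes\Delta_{\h\Phi}^{it})$ and its modular conjugation is $V^*(\h J\otimes I)$. The formula says that they commute. As $\ttau_t\alpha=\alpha\sigma_t^\nu$, it follows that $\ttau_t(A)=A$.

\begin{proposition}\label{gamma}
There is a one-parameter group $\gamma$ of automorphisms of $N$, independent of $\nu$, such that
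\[\sigma_t^\Phi\beta=\beta\gamma_t,\qquad\sigma_{-t}^\Psi\alpha=\alpha\gamma_t,\qquad\ga\gamma_t=(\kappa_t\otimes\gamma_t)\ga.\]
Moreover, $\tG\sigma_t^\Phi=(\ttau_t*\sigma_t^\Phi)\tG$.
\end{proposition}

\begin{proof}
By \eqref{D1} and \eqref{theta},
\begin{equation}\label{thetasigma}
\theta\sigma_t^\Phi=\Ad(\h D_t)_{13}\circ(\h\tau_t\otimes\sigma_t^\Phi)\theta.
\end{equation}
If $z\in\beta(N)=A^\theta$, then $\sigma_t^\Phi(z)$ commutes with $\alpha(N)$, so \eqref{thetasigma} shows that $\sigma_t^\Phi(z)\in A^\theta$. This defines $\gamma$. Changing $\nu$ changes $\sigma_t^\Phi$ by a unitary of $\alpha(N)$, and so does not affect $\gamma$. The second formula follows by applying $\tR$. Next, apply $\tau_t\otimes\sigma_t^\Phi$ to the second relation of \eqref{cov}. We get
\[\delta^{-it}\ga(\gamma_t(x))^\beta\delta^{it}=\big((\tau_t\otimes\gamma_t)\ga(x)\big)^\beta,\]
which is the third formula.

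Finally, $\ttau_t*\sigma_t^\Phi$ is implemented by $\xi\otimes_\nu\zeta\mapsto\Delta_{\h\Phi}^{it}\xi\otimes_\nu\Delta_\Phi^{it}\zeta$. By \eqref{source}, this unitary is $\h U_{13}^*(\h D_t)_{13}(\Delta^{it}\otimes\Delta_\Phi^{it})\h U_{13}$. As $\theta=\Ad\h U_{13}\circ\tG$, the last formula is \eqref{thetasigma}.
\end{proof}

\begin{theorem}\label{criterion}
Let $u_{t,s}=(D\nu\circ\gamma_{-t}:D\nu)_s$. The following conditions are equivalent:
\begin{enumerate}
\item $\gG(N,\ga,\ha,\nu)$ is a measured quantum groupoid;
\item $(\kappa_t\otimes\gamma_t)(D_s)=D_s$ for all $s,t$;
\item $\sigma^\Phi$ and $\ttau$ commute;
\item $u_{t,s}\in N^\ga$ for all $s,t$.
\end{enumerate}
When they hold, $\ttau$ is the scaling group.
\end{theorem}

\begin{proof}
The last assertion is in \ref{gamma}. Let $C_{t,s}=(\kappa_t\otimes\gamma_t)(D_s)$. By \ref{gamma}, \eqref{nat} and \eqref{D2},
\begin{equation}\label{C}
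C_{t,s}=\ga(u_{t,s})D_s(1\otimes u_{t,s}^*).
\end{equation}
By \eqref{flows} and \eqref{D1},
\begin{align}
(\tau_{s+t}\otimes\sigma_t^\Phi\sigma_{-s}^\Psi)(V)&=\delta^{-it}C_{t,s}^\beta VD_t^\alpha\delta^{is},\label{one}\\
(\tau_{s+t}\otimes\sigma_{-s}^\Psi\sigma_t^\Phi)(V)&=\delta^{-it}D_s^\beta VC_{s,t}^\alpha\delta^{is},\label{two}\\
(\tau_{s+t}\otimes\sigma_t^\Phi\ttau_s)(V)&=\delta^{-it}C_{t,s}^\beta VD_{s+t}^\alpha,\notag\\
(\tau_{s+t}\otimes\ttau_s\sigma_t^\Phi)(V)&=\delta^{-it}D_s^\beta VD_{s+t}^\alpha.\notag
\end{align}
As $\sigma^\Phi$ and $\ttau$ agree on $\alpha(N)$, the last two lines prove (ii)$\Leftrightarrow$(iii).

(ii)$\Leftrightarrow$(iv). By \eqref{C} and \eqref{center}, (iv) implies (ii). Conversely, (ii) gives $D_s^*\ga(u)D_s=1\otimes u$ for $u=u_{t,s}$. By \eqref{D1}, this means that $\sigma_{-s}^\nu(u)\in N^\ga$. This element is central, so it equals $u$.

(ii) and (iv) imply (i). The groups $\sigma^\Phi$ and $\sigma^\Psi$ commute on $\alpha(N)$ if and only if $\sigma^\nu$ and $\gamma$ commute, that is, if and only if all $u_{t,s}$ are central. This holds by \eqref{center}. They commute on $\pi(\h M)$ by \eqref{one} and \eqref{two}.

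(i)$\Rightarrow$(iv). As we just saw, the $u_{t,s}$ are central in $N$. So \eqref{C} and \eqref{cov} give
\[C_{t,s}^\beta=D_s^\beta\,\beta(u_{t,s}^*)V\beta(u_{t,s})V^*,\qquad C_{s,t}^\alpha=V^*\alpha(u_{s,t})V\alpha(u_{s,t}^*)\,D_t^\alpha.\]
The equality of \eqref{one} and \eqref{two} then says that $z=\alpha(u_{s,t})\beta(u_{t,s})$ commutes with $V$. Thus $z$ is central in $A$. Let $w=u_{s,t}u_{t,s}$. Since $1\otimes_N\alpha(u)=\beta(u)\otimes_N1$ for central $u$, we have
\[\beta(w)\otimes_N1=(z\otimes_Nz)\,\tG(z)^*,\]
and the right side commutes with $\tG(A)$. So $\beta(w)$ commutes with the slices of $\tilde\ga$, hence with $A$. By \eqref{cov}, $w\in N^\ga$.

Consider now the central unitaries of $N$ modulo those of $N^\ga$. The class of $u_{t,s}$ is multiplicative in $s$, and it is inverted when $s$ and $t$ are exchanged. It is therefore a bicharacter, and $u_{r,r}^2$ has trivial class. Hence $u_{2kr,lr}\in N^\ga$ for all real $r$ and all integers $k,l$. So $u_{t,s}\in N^\ga$ whenever $s/t$ is rational. As $u_{0,s}=1$, (iv) follows by continuity in $s$.
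\end{proof}

\section{Duality}\label{duality}

In this chapter, we identify the dual, for an arbitrary weight $\nu$. We then compare the two groups $\gamma$, and we treat invariant weights.

\begin{proposition}\label{W}
With the identifications of \ref{rel}, $\bW=\h W\otimes1$.
\end{proposition}

\begin{proof}
Apply \eqref{pmu} to $X=\pi(y)\alpha(p)$ and $E=\pi(e)\alpha(q)$, with $y,e\in\gN_{\h\varphi}$ and $p,q\in\gN_\nu$. We have $J_\Phi EJ_\Phi=(\h Je\h J\otimes1)\h\beta(q^*)$ and $J_\Phi\Lambda_\Phi(E)=\h J\h\Lambda(e)\otimes J_N\Lambda_\nu(q)$. Let $q$ tend to $1$ along a bounded net. Using \eqref{source} and then \eqref{defW}, we get
\begin{align*}
(\h Je\h J)_2\bW^*(\xi\otimes_{\nu^\op}\Lambda_\Phi(X))&=U_{13}^*\h\Gamma(y)_{12}U_{13}\,\Sigma(\h J\h\Lambda(e)\otimes\alpha(p)\xi)\\
&=(\h Je\h J)_2\,U_{13}^*\h W_{12}^*U_{13}\,\Sigma(\h\Lambda(y)\otimes\alpha(p)\xi).
\end{align*}
By \eqref{U}, $U_{13}^*\h W_{12}^*U_{13}=\h W_{12}^*U_{23}^*$. So, by \eqref{target}, the last vector is $(\h Je\h J)_2\h W_{12}^*(\xi\otimes_{\nu^\op}\Lambda_\Phi(X))$. It remains to let $e$ tend to $1$.
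\end{proof}

\begin{theorem}\label{dual}
The dual of $\gG(N,\ga,\ha,\nu)$, on $A$, is $\gG(N,\ha,\ga,\nu)$, on $\h A$.
\end{theorem}

\begin{proof}
Let $\xi=\h U^*(\xi_0\otimes\Lambda_\nu(p))$ and $\eta=\eta_0\otimes J_N\Lambda_\nu(q)$. By \eqref{source} and \eqref{target},
\begin{equation}\label{slice}
(\omega_{\xi,\eta}*\id)(\bW)=\h\beta(q)\,(\omega_{\xi_0,\eta_0}\otimes\id)(\h V)\,\alpha(p)=\h\beta(q)\,\h\pi\big((\omega_{\xi_0,\eta_0}\otimes\id)\h W\big)\,\alpha(p).
\end{equation}
Expanding along an orthonormal basis of $H$ writes any bounded vectors as sums of such $\xi$ and $\eta$. So all slices lie in $\h A$, and they span a weakly dense subspace. The dual coproduct is $X\mapsto\Sigma\h W_{12}X_{13}\h W_{12}^*\Sigma=(\Gamma\otimes\id)(X)$, and the dual co-inverse is $J_\Phi(\cdot)^*J_\Phi$. These are the coproduct and the co-inverse of $\gG(N,\ha,\ga,\nu)$.

It remains to identify the weight. First take $\eta_0=\h J\h\Lambda(e)$ in \eqref{slice}, so that $\eta=J_\Phi\Lambda_\Phi(E)$ with $E=\pi(e)\alpha(q)$. By \eqref{Fourier}, the slice belongs to $\gN_{\h\Phi}$, and
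\begin{equation}\label{special}
\Lambda_{\h\Phi}\big((\omega_{\xi,\eta}*\id)(\bW)\big)=\h\beta(q)\h U^*\big(\h Je^*\h J\xi_0\otimes\Lambda_\nu(p)\big)=J_\Phi E^*J_\Phi\,\xi.
\end{equation}
This vector is $v_{\omega_{\xi,\eta}}$. Letting $q$ tend to $1$, we see that these slices span a core for $\Lambda_{\h\Phi}$.

Now let $\omega$ be any functional for which $v_\omega$ exists, and let $\h X=(\omega*\id)(\bW)$. Take $F=\h\pi(f)\alpha(q)$ with $f\in\gN_\varphi$ and $q\in\gN_\nu$, and let $\zeta_1=I\Lambda_{\h\Phi}(F)$ and $\zeta_2=U^*(\zeta_0\otimes\Lambda_\nu(p))$. By \ref{W}, the pseudo-multiplicative unitary of $\gG(N,\ha,\ga,\nu)$ is $\Sigma\bW^*\Sigma$. So the dual of \eqref{special} applies to $X=(\omega_{\zeta_2,\zeta_1}*\id)(\Sigma\bW^*\Sigma)$, and gives
\[(\h X\zeta_1|\zeta_2)=\omega(X^*)=(v_\omega|\Lambda_\Phi(X))=(v_\omega|IF^*I\zeta_2).\]
Thus $\h XI\Lambda_{\h\Phi}(F)=IFIv_\omega$ for all $F$ in a core, and hence for all $F\in\gN_{\h\Phi}$. This means that $\h X\in\gN_{\h\Phi}$ and $\Lambda_{\h\Phi}(\h X)=v_\omega$. So the left weight of the dual is $\h\Phi$.
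\end{proof}

\begin{proposition}\label{hatgamma}
The group $\h\gamma$ associated to $(N,\ha,\ga)$ is given by $\h\gamma_t=\gamma_{-t}$.
\end{proposition}

\begin{proof}
By \ref{R} and \ref{actions}, $\Psi$ is $\h\delta^{-1}$-invariant under $\theta$, so $D_t^\theta(\Psi)=\h\delta^{it}\otimes1$. By \eqref{D1}, $\theta\sigma_t^\Psi=(\h\kappa_t\otimes\sigma_t^\Psi)\theta$. Restricting to $\alpha(N)$, we get $\ha\gamma_{-t}=(\h\kappa_t\otimes\gamma_{-t})\ha$.

Let $d_t=(D\Psi:D\Phi)_t\in A$. By \eqref{D2} and \eqref{theta}, $\theta(d_t)(\h D_t)_{13}=\h\delta^{it}\otimes d_t$. Conjugate this by $\h U_{23}$, and multiply on the right by $1\otimes\h D_t$. By the cocycle identity, $c=\h Ud_t\h U^*\h D_t$ satisfies $(\h\Gamma\otimes\id)(c)=\h\delta^{it}\otimes c$. Hence $c\in\h\delta^{it}\otimes B(K)$, and
\[Y_t:=d_t\Delta_{\h\Phi}^{it}=\h U^*(Q_t\otimes f_t)\h U\]
for some unitary $f_t$. So $\Ad Y_t$ sends $\h\pi(m)$ to $\h\pi(\kappa_{-t}(m))$. As $\Ad d_t=\sigma_t^\Psi\sigma_{-t}^\Phi$, it sends $\alpha(x)$ to $\alpha(\gamma_{-t}(x))$. As $d_t\in A$, it sends $\h\beta(x)$ to $\h\beta(\h\gamma_t(x))$.

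Let $g$ be the standard implementation of $\gamma_{-t}$. By \eqref{nat} and \ref{lcqg}, $Q_t\otimes g$ commutes with $U$ and with $\h U$. So $\Ad(Q_t\otimes g)$ agrees with $\Ad Y_t$ on $\h\pi(M)$ and $\alpha(N)$, hence on $\h A\supset\h\beta(N)$. But it sends $\h\beta(x)$ to $\h\beta(\gamma_{-t}(x))$.
\end{proof}

Together with \ref{criterion}, this proves \ref{main}(iii). If $\nu\circ\gamma_t=\nu$ for all $t$, then $u_{t,s}=1$, and both lines hold. The next result completes \ref{main}(iv).

\begin{corollary}\label{inv}
Suppose that $\nu$ is $k$-invariant under $\ga$, with $k$ commuting with $\delta$ (for instance, $k=1$, $k$ central, or $k=\delta^{-1}$), or that the symmetric condition holds for $\ha$. Then $\gG(N,\ga,\ha,\nu)$ and $\gG(N,\ha,\ga,\nu)$ are measured quantum groupoids, dual to each other.
\end{corollary}

\begin{proof}
By symmetry, we may assume that $D_t=k^{-it}\otimes1$. Then $k^{it}$ is group-like by the cocycle identity, and $\tau$-invariant by \eqref{D1}. So \ref{criterion}(ii) holds. It remains to show that $u_{t,s}\in N^{\ha}$.

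We have $\sigma_t^\Phi\pi=\pi\rho_t$, where $\rho_t=\Ad k^{-it}\circ\sigma_t^{\h\varphi}$. As $\h\Gamma\circ\Ad k^{-it}=(\Ad k^{-it}\otimes\id)\h\Gamma$, the weight $\h\psi\circ\Ad k^{-it}$ is right-invariant. So $\h\psi\circ\rho_t=c_t\h\psi$ for some $c_t>0$. Now $\sigma_{-t}^\Psi$ acts by $\h R\rho_t\h R$ on $\pi(\h M)$, and by $\gamma_t$ on $\alpha(N)$. Comparing GNS maps on the core of \ref{actions}, we see that $\Phi\circ\sigma_{-t}^\Psi$ is $c_t$ times the dual weight of $\nu\circ\gamma_t$. Hence
\[(D\Phi\circ\sigma_{-t}^\Psi:D\Phi)_s=c_t^{is}\alpha(u_{-t,s}).\]
Applying $\tR$, we find that all the cocycles $(D\Psi\circ\sigma_{-s}^\Phi:D\Psi)_t$ belong to $\beta(N)$. But, for any two weights, with $d_t=(D\Psi:D\Phi)_t$,
\[(D\Phi\circ\sigma_{-t}^\Psi:D\Phi)_s=d_td_{s+t}^*d_s=(D\Psi\circ\sigma_{-s}^\Phi:D\Psi)_t^*.\]
So $\alpha(u_{-t,s})\in\beta(N)=A^\theta$, which means that $u_{-t,s}\in N^{\ha}$.
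\end{proof}

\section{An example}\label{example}

In this chapter, we show that the two lines of \ref{main}(iii) are not equivalent.

Let $G$ be the $ax+b$ group, with $a>0$, and let $\G=\h G$. Take $N=M=\mathcal L(G)$, $\ga=\Gamma$ and $\ha(x)=\h W^*(1\otimes x)\h W$. This is the basic braided-commutative Yetter-Drinfel'd algebra (\cite{ET}, 7.2), and $\ha$ is the action of $G$ by conjugation. Here $N^\ga=\mathbb C$, while $N^{\ha}$ is the center of $N$.

We compute $\gamma$ with the Plancherel weight $\varphi$, which is invariant under $\ga$. As $\h\Delta=1$, we get $\Delta_\Phi^{it}=1\otimes\Delta^{it}$. Since $\sigma_t^\varphi(\lambda_g)=\Delta_G(g)^{it}\lambda_g$, the group $\sigma^\varphi$ commutes with conjugations, and so $\gamma_t=\sigma_t^\varphi$.

The algebra $N$ is the direct sum of two factors of type $\mathrm I_\infty$. Let $\Tr$ be its canonical trace and $p$ a minimal central projection. Both are invariant under $\gamma$, which is inner. Parametrize the dilations as $h^{is}$, with $h$ positive, so that $\gamma_t(h^{is})=e^{ist}h^{is}$. For the weight $\nu=\Tr((hp+1-p)\,\cdot\,)$, we find
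\[u_{t,s}=e^{ist}p+1-p.\]
This belongs to $N^{\ha}$ for all $s,t$, but not to $N^\ga$ unless $e^{ist}=1$. So $\gG(N,\ha,\ga,\nu)$ satisfies the axioms of \ref{defmqg}, which are those of (\cite{ET}, 5.1), and its dual $\gG(N,\ga,\ha,\nu)$ does not.

\end{document}
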